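\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact Superconducting Ground State of a Hubbard Model\\
with Bond-Charge Interaction in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the exact ground state of the Hubbard model with hopping $t$, bond-charge interaction $X=t$ and on-site interaction $U$ on a family of decorated lattices of arbitrary dimension. In an interval of $U$ ending at $4t$ and an interval of densities around half filling, the ground state is unique and has off-diagonal long-range order. On decorated hypercubic lattices we also prove a nonzero phase stiffness and flux quantization in units of $hc/2e$. With nine or more decorating sites per bond, the interval contains all of $0<U<4t$. At half filling there is a first-order transition to a Mott insulator at $U=4t$. The solution persists when electron-hole symmetry is broken.
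\end{abstract}
\maketitle

Few models of interacting electrons have a ground state which is known exactly in more than one dimension, and fewer are known to superconduct when the on-site interaction is repulsive. Yang's $\eta$ pairs provide eigenstates with off-diagonal long-range order (ODLRO) in many models \cite{yang}. To establish superconductivity, one should also show that these states lie below all others and that the energy responds to a magnetic flux.

We study the Hamiltonian
\begin{equation}
H=U\sum_i n_{i\uparrow}n_{i\downarrow}
+\sum_{i\ne j,\sigma}T_{ij}\,c^\dagger_{i\sigma}c_{j\sigma}
\left[-t_e(1-n_{i,-\sigma})(1-n_{j,-\sigma})+t_d\,n_{i,-\sigma}n_{j,-\sigma}\right]
\label{H}
\end{equation}
for $N=nL$ electrons on $L$ sites. The matrix $T$ specifies the lattice, and $t_e,t_d>0$. In the notation of Ref.~\cite{aa}, $t_{AA}=-t_e$, $t_{BB}=t_d$ and $t_{AB}=0$. For $t_e=t_d=t$, Eq.~(\ref{H}) is the model of Hirsch and Marsiglio \cite{hir} with bond-charge interaction $X=t$.

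Arrachea and Aligia solved the open chain at $X=t$ \cite{aa}, and Schadschneider solved the ring \cite{sch}. There is a Mott transition at $U=4t$. Below it, states with ODLRO belong to a highly degenerate ground state. They do not necessarily carry supercurrents \cite{aag}, and for $t_e\ne t_d$ Montorsi found phase separation \cite{mon}. In higher dimensions, exact ground states with static particles are known \cite{sv}. Superconducting ones have been obtained after adding pair hopping and other interactions \cite{eks,bks,mc}. For Eq.~(\ref{H}) itself, Refs.~\cite{sch,bks} argue that the phase diagram resembles that of the chain in every dimension. That argument uses an identity which, as we show at the end, does not hold in general. Schadschneider left two questions open \cite{sch}: whether the superconducting regime reaches $U>0$ in all dimensions, and how to lift the degeneracy in favor of the $\eta$-paired states.

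In this Letter we answer both questions on a family of decorated lattices, without adding any interaction and without the restriction $t_e=t_d$. We obtain the ground state in closed form and prove that it is unique, has ODLRO and has a phase stiffness. Our starting point is the resonating-valence-bond state found by Brandt and Giesekus for $U=\infty$ \cite{bg} and generalized in Refs.~\cite{mie,tas}. It has two electrons per cell, and Tasaki proved its uniqueness in that setting \cite{tas}. For one electron fewer, Giesekus and Brandt gave a variational upper bound on the energy \cite{gb}. Our main step is a lower bound, valid for any number of missing electrons and any number of doubly occupied sites.

To build the lattice, take any finite connected graph with $C$ bonds. Keep its vertices as sites and add a {\it cluster} of $p\ge3$ sites on each bond $x$. The cluster and the two ends of the bond form the {\it cell} $x$. We set
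\begin{equation}
T_{ij}=\sum_x\lambda_{xi}\lambda^*_{xj},\qquad \sum_x|\lambda_{xi}|^2=1 ,
\label{T}
\end{equation}
where $\lambda_{xi}=1$ on the cluster of $x$ and $\lambda_{xi}=0$ outside the cell. The weights $\lambda_{xv}$ of the two ends are arbitrary nonzero numbers subject to Eq.~(\ref{T}). They are real except when we introduce a flux. The main example is the $D$-dimensional hypercubic graph with $\lambda_{xv}=(2D)^{-1/2}$. For $D=2$, $T_{ij}$ is then $1$ inside a cluster, $1/2$ between a cluster and its ends, and $1/4$ between neighboring vertices.

The results involve the constants
\begin{equation}
n_1=2C/L,\qquad U_c=2(t_e+t_d),\qquad U_1=U_c-2\gamma t_0,\qquad t_0=\min(t_e,t_d),
\end{equation}
\begin{equation}
\gamma=\left(\sqrt{p-1}-\sqrt2\right)^2\quad(p\ge4),\qquad
\gamma=\left(\sqrt2-\sqrt{2-\lambda_0^2}\right)^2\quad(p=3),
\label{gamma}
\end{equation}
where $\lambda_0$ is the smallest modulus of the weight of an end. In the hypercubic example $n_1=2D/(1+pD)$, and $\gamma$ is independent of the size of the system. We solve the model for $U>U_1$ and $n_1\le n\le2-n_1$.

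As in Ref.~\cite{aa}, we describe empty and doubly occupied sites by bosons $e_i$ and $d_i$, and singly occupied sites by fermions $f_{i\sigma}$, with exactly one particle per site. Thus $c^\dagger_{i\sigma}=f^\dagger_{i\sigma}e_i+\sigma d^\dagger_if_{i,-\sigma}$. The numbers $N_e$, $N_d$ and $N_f$ are conserved. The two bosons form a pseudospin $1/2$, with raising operator $\eta_i^\dagger=d_i^\dagger e_i=c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}$, and we write $\eta^\dagger=\sum_i\eta_i^\dagger$. A set of bosons has maximal pseudospin exactly when the state is symmetric under their permutations. Define
\begin{equation}
Q_{x\sigma e}=\sum_i\lambda_{xi}f^\dagger_{i\sigma}e_i,\qquad
Q_{x\sigma d}=\sum_i\lambda^*_{xi}f^\dagger_{i\sigma}d_i,\qquad
K_b=\sum_{x\sigma}Q^\dagger_{x\sigma b}Q_{x\sigma b},
\end{equation}
where $b=e,d$, and let $K=K_e+K_d$. The terms of $t_eK_e+t_dK_d$ which involve two different sites are the hopping terms of Eq.~(\ref{H}). By Eq.~(\ref{T}), the one-site terms of $K_b$ add up to $2N_b$. Using $N_d=(N-N_f)/2$ and $N_e=L-(N+N_f)/2$, we get
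\begin{gather}
H=E_0(N)+t_eK_e+t_dK_d+\epsilon\,(N_f-2C),\qquad \epsilon=(U_c-U)/2,\label{dec}\\
E_0(N)=-2t_e(L-C-N/2)+(U-2t_d)(N/2-C).
\end{gather}

Zero modes of $K$ are easy to construct. The operators $f^\dagger_{i\sigma}b_i$ all anticommute, since a product of two on the same site vanishes. Hence every $Q$ annihilates the Brandt-Giesekus state
\begin{equation}
\Phi=\prod_xQ_{x\uparrow e}Q_{x\downarrow e}|0\rangle ,
\end{equation}
where $|0\rangle$ is the electron vacuum. The same holds for $\prod_{i\in J}(f^\dagger_{i\uparrow}e_i)\Phi$, for any set of sites $J$. This state is nonzero if $J$ omits at least two sites of each cluster, because its component with no electrons on the vertices outside $J$ is a product of nonzero cluster states. For real weights, $[Q_{x\sigma e},\eta^\dagger]=0$ and $[Q_{x\sigma d},\eta^\dagger]=Q_{x\sigma e}$. Thus $\eta^\dagger$ maps zero modes to zero modes, although it is not a symmetry of the hopping when $t_e\ne t_d$. It follows that there are zero modes for every $N_f\ge2C$ and every $N_d\le L-N_f$.

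For $U<U_c$ the last term of Eq.~(\ref{dec}) favors $N_f<2C$. We control these sectors with the inequality
\begin{equation}
K\ge\gamma\,(2C-N_f),
\label{main}
\end{equation}
which we now prove for real or complex weights.

Consider first $r\ge3$ isolated sites with unit weights. Let $q_{\sigma b}=\sum_if^\dagger_{i\sigma}b_i$. In the presence of $m$ fermions,
\begin{equation}
k\equiv\sum_{\sigma b}q^\dagger_{\sigma b}q_{\sigma b}
=2(r-m)-\sum_{i\ne j}\sum_{\sigma b}f^\dagger_{i\sigma}f_{j\sigma}b^\dagger_jb_i .
\label{k}
\end{equation}
For $m=0$, $k=2r$. For $m=1$ each configuration is connected to $r-1$ others, so $k\ge r-1$. For $m=2$ and $S^z=0$, write the up fermion first in every basis state. Each configuration is then connected to $2(r-2)$ others with matrix element $-1$, so $k$ is a graph Laplacian. Exchanges of a fermion with a boson generate all permutations of the $r$ particles. Hence, for each $N_d$, the only zero mode is the sum of all configurations with equal amplitudes. It is a spin singlet. Every spin multiplet of two fermions has a member with $S^z=0$, so there are no other zero modes. Thus {\it for $m=2$ the kernel of $k$ is a single pseudospin multiplet, in which the $r-2$ bosons are symmetric.} We denote by $q_{x\sigma b}$ and $k_x$ these operators for the cluster of $x$.

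On the full lattice, a {\it pattern} $F$ specifies the number $m_x$ of fermions in each cluster and the set of {\it filled} vertices, meaning those which hold a fermion. Let $\psi_F$ be the projection of a state $\psi$ on the pattern $F$. Let $\delta_x=\max(2-m_x,0)$, and let $j_x\in\{0,1,2\}$ be the number of filled ends of $x$. For $\delta_x>0$, define $F^x$ by increasing $m_x$ by one, and $F^{vx}$ by moving the fermion of a filled end $v$ into the cluster of $x$. Then
\begin{equation}
(Q_{x\sigma b}\psi)_{F^x}=q_{x\sigma b}\psi_F
+\sum_v\lambda_{xv}f^\dagger_{v\sigma}b_v\,\psi_{F^{vx}},
\label{rel}
\end{equation}
where $v$ runs over the filled ends of $x$ in $F$, and $\lambda_{xv}$ is conjugated if $b=d$.

Regard each term of Eq.~(\ref{rel}) as a vector with four components $(\sigma,b)$, and call $R_x(F)$ the norm of the left side. The first term on the right has squared norm at least $g_x\|\psi_F\|^2$, where $g_x=p-1$ for $\delta_x=1$ and $g_x=2p$ for $\delta_x=2$. The term $v$ has squared norm $2|\lambda_{xv}|^2\|\psi_{F^{vx}}\|^2$. For any $s>0$ we have $(R+\sum_vy_v)^2\le(1+j_x/s)(R^2+s\sum_vy_v^2)$. Together with the triangle inequality this gives
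\begin{equation}
R_x(F)^2\ge\frac{g_xs}{s+j_x}\,\|\psi_F\|^2-2s\sum_v|\lambda_{xv}|^2\|\psi_{F^{vx}}\|^2 .
\label{cs}
\end{equation}
The sum of $R_x(F)^2$ over any set of pairs $(x,F)$ is at most $\langle\psi|K|\psi\rangle$. We shall choose the pairs so that the negative terms are absorbed by the positive ones.

The choice uses the exchange argument of matching theory \cite{lp}. An {\it assignment} for $F$ gives some of the filled vertices to cells which contain them. Each vertex goes to at most one cell, and the cell $x$ receives at most $\delta_x$ vertices. An assignment is {\it optimal} if it uses as many vertices as possible. We call $x$ {\it short} in $F$ if it receives fewer than $\delta_x$ vertices in some optimal assignment. Let $\Delta(F)$ be the sum of $\delta_x$ over the short cells. Let $Y(F)$ be $\sum_x\max(m_x-2,0)$ plus the number of filled vertices all of whose cells have $\delta_x=0$.

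In an optimal assignment, credit each cell with $\min(m_x,2)$ fermions of its cluster and with the vertices it receives. The credit is 2 if the cell is not short, and is always at least $2-\delta_x$. The fermions counted by $Y$ are credited to no cell. Therefore
\begin{equation}
N_f\ge2C-\Delta+Y .
\label{count}
\end{equation}

Short cells have the following property. {\it If $x$ is short in $F$ and $v$ is a filled end of $x$, then some cell $y$ containing $v$ is short in $F^{vx}$. If $\delta_x=1$ in $F$, one can take $y\ne x$.} To see this, choose an optimal assignment in which $x$ receives fewer than $\delta_x$ vertices. It gives $v$ to some cell $y$, since otherwise we could enlarge it by giving $v$ to $x$. The case $y=x$ requires $\delta_x=2$. Deleting $v$ leaves an assignment for $F^{vx}$ in which $y$ receives less than its allowance. This assignment is optimal, because any assignment for $F^{vx}$ extends to one for $F$ by giving $v$ to $x$.

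Now sum Eq.~(\ref{cs}) over all $F$ and all $x$ which are short in $F$. A negative term containing a given $\|\psi_{F'}\|^2$ is determined by the pair $(v,x)$. By the property just proved, $v$ is an unfilled end of a short cell $y$ of $F'$, and such a cell has $2-j_y$ unfilled ends. For fixed $v$, the sum of $|\lambda_{xv}|^2$ over $x$ is at most one. Hence
\begin{equation}
\langle\psi|K|\psi\rangle\ge\sum_F\|\psi_F\|^2\sum_{x\ {\rm short}}
\left[\frac{g_xs}{s+j_x}-2s(2-j_x)\right].
\label{sum}
\end{equation}
For $p\ge4$ choose $s>0$ so that $p-1=2(1+s)^2$, which gives $\gamma=2s^2$. If $\delta_x=1$, the bracket equals
\[
2s^2+2,\qquad 2s^2,\qquad \frac{2s(1+s)^2}{s+2}
\]
for $j_x=0,1,2$, and each of these is at least $\gamma$. If $\delta_x=2$, then $g_x\ge2(p-1)$ and the bracket is at least $2\gamma$. Regarding $\Delta$ as a diagonal operator, we obtain
\begin{equation}
K\ge\gamma\Delta .
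\label{KD}
\end{equation}

For $p=3$ a slightly finer count is needed. Put $\beta=2-\lambda_0^2$ and define $s$ by $2=\beta(1+s)^2$, so that $0<s<1$ and $\gamma=\beta s^2$. Use Eq.~(\ref{cs}) with $s$ when $\delta_x=1$ and with $s/2$ when $\delta_x=2$. If $v$ belongs to only one short cell $y$ of $F'$, the term $x=y$ can occur only with $s/2$. The total negative coefficient from $v$ is then at most $s(2-|\lambda_{yv}|^2)\le\beta s$. If $v$ belongs to several short cells, it is at most $2s\le2\beta s$. So $2s(2-j_x)$ can be replaced by $\beta s(2-j_x)$ in Eq.~(\ref{sum}). For $\delta_x=1$ the new bracket is $\beta/2$ times one of the three expressions displayed above, hence at least $\gamma$. For $\delta_x=2$ it is $6s/(s+2j_x)-\beta s(2-j_x)$. This is at least $2\gamma$ for $j_x=0,1,2$ because, respectively,
\[
6\ge2\beta s(1+s),\qquad \frac6{s+2}\ge2\ge\beta(1+2s),\qquad \frac6{s+4}\ge1\ge2\beta s .
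\]
Thus Eq.~(\ref{KD}) holds for all $p\ge3$. With Eq.~(\ref{count}) it proves Eq.~(\ref{main}).

We next find all zero modes with $N_f=2C$, for real weights. Suppose that the four operators $Q_{x\sigma b}$ of a cell annihilate $\psi$. This has two consequences.

(i) If $\delta_x>0$ in $F$, then $k_x$ is invertible on that pattern, and Eq.~(\ref{rel}) gives
\begin{equation}
\psi_F=-k_x^{-1}\sum_v\lambda_{xv}\sum_{\sigma b}q^\dagger_{x\sigma b}f^\dagger_{v\sigma}b_v\,\psi_{F^{vx}} .
\label{rec}
\end{equation}

(ii) If $m_x=2$ and $j_x=0$ in $F$, then $k_x\psi_F=0$ and all bosons of the cell are symmetric in $\psi_F$. Indeed, let $F'$ be obtained by moving one fermion from the cluster to an end $v$. Two components of $Q_{x\sigma b}\psi=0$ are
\[
q_{x\sigma b}\psi_F=0,\qquad q_{x\sigma b}\psi_{F'}+\lambda_{xv}f^\dagger_{v\sigma}b_v\psi_F=0 .
\]
They show that $\lambda_{xv}\psi_F+\psi_{F'}$ lies in the kernel of the operator (\ref{k}) for the $p+1$ sites formed by the cluster and $v$. The bosons on these sites are therefore symmetric. This holds for both ends, and the cluster contains $p-2\ge1$ bosons, so (ii) follows.

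Let now $K\psi=0$ and $N_f=2C$. Call $F_0$ the pattern with all $m_x=2$ and no filled vertex. Every other pattern has some $\delta_x>0$. By (i) and induction on the number of filled vertices, $\psi$ is determined by $\psi_{F_0}$. By (ii), each cluster in $\psi_{F_0}$ is in the multiplet found below Eq.~(\ref{k}). Since the graph is connected, (ii) also shows that these multiplets and the bosons on the vertices combine to maximal total pseudospin. This fixes $\psi_{F_0}$ up to a factor for each $N$. The only zero mode with $N_f=2C$ and $N$ electrons is therefore
\begin{equation}
\Psi_N=(\eta^\dagger)^{N/2-C}\prod_xQ_{x\uparrow e}Q_{x\downarrow e}|0\rangle .
\label{gs}
\end{equation}

The ground state for $n_1\le n\le2-n_1$ can now be read from Eq.~(\ref{dec}). There are two regimes.

\noindent a) $U>U_c$. Here $\epsilon<0$, so the minimum is reached by zero modes with the largest possible number of fermions, $N_f=\min(N,2L-N)$. The energy is
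\begin{equation}
E(N)=-2t_e(L-N)\quad(N\le L),\qquad E(N)=(U-2t_d)(N-L)\quad(N\ge L).
\label{Ea}
\end{equation}
Either $N_d$ or $N_e$ vanishes, so $\langle\eta_i^\dagger\eta_j\rangle=0$ for $i\ne j$. At half filling the system is a Mott insulator with gap $E(L+1)+E(L-1)-2E(L)=U-U_c$.

\noindent b) $U_1<U<U_c$. Here $0<\epsilon<\gamma t_0$, and Eqs.~(\ref{dec}) and (\ref{main}) give
\begin{equation}
H-E_0(N)\ge\epsilon\,(N_f-2C),\qquad H-E_0(N)\ge(\gamma t_0-\epsilon)(2C-N_f).
\label{two}
\end{equation}
All sectors with $N_f\ne2C$ lie strictly above $E_0(N)$. Hence {\it for even $N$ the state $\Psi_N$ is the unique ground state, and $E(N)=E_0(N)$.} For $X=t$ and $p\ge9$ we have $\gamma\ge2$ and $U_1\le0$. This regime then contains the whole interval $0<U<4t$, on every graph.

The state $\Psi_N$ has ODLRO. For every position of the fermions, its $N_b=L-2C$ bosons are symmetric. Therefore, for $i\ne j$,
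\begin{equation}
\langle c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}c_{j\downarrow}c_{j\uparrow}\rangle
=\frac{N_dN_e}{N_b(N_b-1)}\,\pi_{ij},
\end{equation}
where $\pi_{ij}$ is the probability that $i$ and $j$ are both empty in $\Phi$. In $\Phi$ each cluster holds at most two electrons, and its sites are equivalent. Thus $\pi_{ij}\ge(1-2/p)^2$ for sites in two different clusters, at any distance. Summing over all sites gives $\langle\eta^\dagger\eta\rangle=N_d(N_e+1)$, or
\begin{equation}
\lim_{L\to\infty}\frac{\langle\eta^\dagger\eta\rangle}{L^2}=\frac{(n-n_1)(2-n_1-n)}{4}.
\end{equation}

The transition at $U_c$ is of first order. At half filling the double occupancy $N_d/L$ drops there from $(1-n_1)/2$ to zero. The superconductor also has a single-particle gap. For odd $N$, $N_f$ is odd, so Eq.~(\ref{two}) gives $E(N)-E_0(N)\ge\min(\epsilon,\gamma t_0-\epsilon)$. A zero mode with $N_f=2C+1$ has energy $E_0(N)+\epsilon$. For $U_c-\gamma t_0\le U<U_c$ the two values coincide. In this range, for even $N$ with $n_1<n<2-n_1$,
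\begin{equation}
E(N+1)+E(N-1)-2E(N)=U_c-U .
\end{equation}

Since ODLRO alone does not guarantee a supercurrent \cite{aag}, we now calculate the response to a flux. Take the hypercubic example on a torus of side $\ell$, in regime b), with $N$ even and $N/L\to n\in(n_1,2-n_1)$. Cut the torus by a plane perpendicular to the first axis. For each bond crossing the plane, multiply the weight of its forward end by $e^{i\phi}$. This threads a flux $\phi\hbar c/e$ through the torus. If $\phi$ is a multiple of $\pi$ the weights are real, and the ground-state energy $E_\phi$ equals $E_0(N)$. We shall prove that for all $\phi$ and all large $\ell$,
\begin{equation}
E_\phi-E_0(N)\ge\rho\,\ell^{D-2}\sin^2\phi ,
\label{stiff}
\end{equation}
with $\rho>0$ independent of $\ell$ and $\phi$. Thus the phase stiffness is nonzero, and the energy is lowest exactly at the multiples of $hc/2e$. The barriers between these values stay finite for $D=2$ and diverge for $D>2$. In the proof, $\kappa$ denotes various constants independent of $\ell$ and $\phi$.

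The first step is to show that a local misalignment of pseudospins costs energy. Let $A_v$ be the union of the $2D$ cells which contain the vertex $v$. Let $K_v$ be the part of $K$ belonging to the cells which meet $A_v$. Let $W_v$ project on the patterns in which all these cells have $m_x\ge2$ and $A_v$ holds more than $4D$ fermions. In such a pattern a cluster or a vertex of $A_v$ contributes to $Y$, so $\sum_vW_v\le(2D+1)Y$. Finally, let $P_{ij}$ exchange the states of $i$ and $j$ if both are bosons, and act as the identity otherwise. We measure the misalignment by
\begin{equation}
G_v=\sum_{i,j\in A_v}(1-P_{ij})^2+\sum_{x\ni v}Z_x ,
\end{equation}
where $Z_x$ projects on the states with no boson in the cluster of $x$.

Take $\phi=0$ and suppose that $K_v\psi=W_v\psi=0$. We claim that every nonzero $\psi_F$ has $m_x\le2$ for all $x\ni v$, and has symmetric bosons in $A_v$. We use induction on the sum of $\delta_x$ over the cells which meet $A_v$. If the sum is zero, $W_v\psi=0$ forces $m_x=2$ and $j_x=0$ for all $x\ni v$, and the claim follows from (ii). Otherwise apply Eq.~(\ref{rec}) to one of these cells with $\delta_x>0$. The patterns on the right have a smaller sum, and none of their clusters has fewer fermions than in $F$. This gives the bound on the occupations. If $x\ni v$, the operators in Eq.~(\ref{rec}) act inside $A_v$ and conserve its pseudospin and its number of bosons. If $x\not\ni v$, they act on $A_v$ at most by replacing one boson with a fermion. In both cases the bosons of $A_v$ remain symmetric, which proves the claim.

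It follows that $G_v$ vanishes on the kernel of $K_v+W_v$. These nonnegative operators act on a fixed finite number of sites, so $G_v\le\kappa(K_v+W_v)$. For large $\ell$ the flux can be removed from these sites by a gauge transformation. The same inequality therefore holds for all $\phi$, provided that $P_{ij}$ includes a factor $e^{\pm2i\phi}$ when it carries a pair across the cut. On the other hand, Eqs.~(\ref{dec}), (\ref{count}) and (\ref{KD}) give $H-E_0(N)\ge(t_0-\epsilon/\gamma)K+\epsilon Y$. Summing over $v$, we find
\begin{equation}
\sum_vG_v\le\kappa\,[H-E_0(N)].
\label{G}
\end{equation}

The second step is a comparison along paths, of the kind used for exclusion processes \cite{ds}. Associate each cluster site with one end of its bond, and each vertex with itself. Consider two sites $i,j$ whose vertices are at distance at least two along the first axis. This excludes only $O(\ell^{2D-1})$ pairs. Join the vertices by two paths. Both run first along the first axis, in opposite directions around the torus, and then along the other axes in a fixed order. The paths have length $O(\ell)$. By translation invariance, each vertex lies on $O(\ell^{D+1})$ of them as $i$ and $j$ vary.

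Let $\chi$ be a component of $\psi$ with a definite set of singly occupied sites. Suppose that $i$, $j$ and at least one site of each cluster on the two paths hold bosons. Along one path choose one such site per cluster, taking $i$ or $j$ if it lies in that cluster. This gives a chain $i=i_0,i_1,\dots,i_h=j$ of distinct sites in which consecutive members lie in a common $A_v$. The unitary operator
\[
P=P_{i_0i_1}P_{i_1i_2}\cdots P_{i_{h-1}i_h}\cdots P_{i_1i_2}P_{i_0i_1}
\]
exchanges the bosons at $i$ and $j$ and leaves the others in place. By the triangle and Cauchy-Schwarz inequalities,
\[
\|(1-P)\chi\|^2\le4h\sum_{a=1}^h\|(1-P_{i_{a-1}i_a})\chi\|^2 .
\]
The other path gives an operator $P'$ with the same properties. When $i$ is doubly occupied and $j$ is empty, $P$ and $P'$ differ by the factor $e^{\pm2i\phi}$. Hence
\[
4\sin^2\phi\,\langle\chi|d_i^\dagger d_i\,e_j^\dagger e_j|\chi\rangle
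\le\|(P-P')\chi\|^2\le2\|(1-P)\chi\|^2+2\|(1-P')\chi\|^2 .
\]
Components with a fermion at $i$ or $j$ do not contribute to $\langle d_i^\dagger d_i\,e_j^\dagger e_j\rangle$. Those with no boson in some cluster of the paths are controlled by the terms $Z_x$ of $G_v$. Summing over components and over the pairs $i,j$, we obtain for a normalized ground state with definite $N_f$
\begin{equation}
\left[N_dN_e-O(\ell^{2D-1})\right]\sin^2\phi\le\kappa\,\ell^{D+2}\sum_v\langle G_v\rangle .
\label{path}
\end{equation}
Let $\alpha=\frac12\min(n-n_1,2-n_1-n)$. If $N_f-2C\ge\alpha L$, then Eq.~(\ref{stiff}) follows already from Eq.~(\ref{two}), which holds for all $\phi$. Otherwise $N_d$ and $N_e$ both exceed $\alpha L/3$ for large $\ell$, and Eq.~(\ref{stiff}) follows from Eqs.~(\ref{G}) and (\ref{path}).

Finally, we explain why symmetry alone does not select the $\eta$-paired states. The argument of Refs.~\cite{sch,bks} takes the lowest energy at $X=t$, $U=0$ and given $N_f$ to be independent of $N_d$. This fails for $N_f=L-2$ on the undecorated hypercubic torus with $D\ge2$ and even side $\ell\ge4$. Let $\omega$ be the largest eigenvalue of the adjacency matrix for two hard-core particles on this lattice. For $N_d=N_e=1$ and all spins parallel, the two bosons move as distinguishable hard-core particles, and the energy $-\omega t$ is attained.

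For $N_d=0$ the energy is at least $-\omega t$. By the Perron-Frobenius theorem, equality requires that every position of the two holes occur, and that each hop map the corresponding normalized components into one another. Each component is then invariant under closed sequences of hops. Take two adjacent plaquettes with rows $1,2,3$ and $1',2',3'$, and place the holes at $1$ and $1'$. Exchanging the two electrons of the first plaquette produces a fermionic sign, so the spins at $2,2'$ must form a singlet. Taking one hole around the second plaquette permutes three electrons cyclically, so their spins must be symmetric. This applies both to $2,3,3'$ and to $2',3,3'$. The spins at $2,2'$ must then form a triplet, which is a contradiction. Hence $N_d=1$ lies strictly below $N_d=0$. This finite-size example does not decide the thermodynamic limit on the undecorated lattice, which remains open.

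In summary, on decorated lattices of any dimension the Hubbard model with bond-charge interaction has a unique superconducting ground state at repulsive $U$, given by Eq.~(\ref{gs}). At half filling it gives way to a Mott insulator at $U_c=2(t_e+t_d)$. The solution requires $t_{AB}=0$ and a hopping matrix of the form (\ref{T}). We have not located the lower boundary of the superconducting regime, for which $U_1$ is only an upper bound. As in the chain, the energy is linear in the density, so the system is on the verge of phase separation. In contrast to the chain, the ground state is nondegenerate for every even $N$ in this regime, and on the decorated hypercubic lattices with $D\ge2$ the energy barrier against a flux survives in the thermodynamic limit.

\end{document}
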